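\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathbb X}
\newcommand{\sX}{\mathscr X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
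\newcommand{\ff}{\mathfrak f}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Eis}{\mathrm{Eis}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rec}{rec}

\begin{document}

\title[Rigid meromorphic classes for $\SL_n$]{Classification of rigid meromorphic classes for $\SL_n(\Z[1/p])$ and algebraicity of their special values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F75, 11R37, 11R42, 14G22}

\begin{abstract}
Let $n\ge 3$. We classify the cohomology classes of degree at most $n-1$ of congruence subgroups of $\SL_n(\Z[1/p])$ with values in the multiplicative group of meromorphic functions on Drinfeld's $p$-adic symmetric domain. Every class has trivial divisor, and up to torsion and elementary classes it comes from the Eisenstein class of a torus bundle. Together with the work of Dasgupta and Kakde on the integral Gross--Stark conjecture, this gives the analog for $\SL_n$ of the algebraicity conjecture of Darmon and Vonk. Namely, for odd $p$, the value of \emph{any} rigid meromorphic class at a point attached to a totally real field $F$ where $p$ is inert is algebraic, and a power of it is a $p$-unit in a CM abelian extension of $F$.
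\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of complex multiplication applies to every modular function defined over $\bar\Q$: all of them take algebraic values at CM points. Darmon and Vonk \cite{DV} proposed a counterpart for real quadratic fields, in which modular functions are replaced by rigid meromorphic cocycles for $\SL_2(\Z[1/p])$. They conjectured that the values of all such cocycles at real quadratic points are algebraic.

Roset and Xu \cite{RX} began to extend this theory to totally real fields of degree $n$. From the Eisenstein class of a torus bundle they built one class for $\SL_n(\Z)$, valued in log-rigid functions on Drinfeld's domain. They conjectured that its special values are $p$-adic logarithms of Gross--Stark units, and proved this after taking traces to $\Q_p$. Their work leads to two basic questions. Which rigid meromorphic classes exist for $\SL_n$? Are the special values of all of them algebraic?

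In this paper we answer both questions for $n\ge3$. The main new result is the classification, which imposes no condition on the divisor of a class or on its behavior at the cusps. It reduces the second question to Eisenstein classes, where a theorem of Dasgupta and Kakde \cite{DK2} can be applied.

\subsection{Rigid cocycles and real quadratic fields}
For $n=2$ there are three sources of cocycles, if one works modulo constant functions. Weight two Eisenstein series give classes such as the Dedekind--Rademacher cocycle, whose values are Gross--Stark units \cite{DD,DPV}. Weight two newforms give analytic cocycles whose values define Stark--Heegner points. Finally, there is a group of infinite rank of cocycles with zeros and poles at real quadratic points, whose values are the singular moduli of \cite{DV}. We will see that only the first source survives in higher rank.

\subsection{Classification of rigid meromorphic classes}
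Fix $n\ge3$, a prime $p$, and an integer $N\ge3$ prime to $p$. Let $\Gamma\subset \SL_n(\Z[1/p])$ be the principal congruence subgroup of level $N$. Every subgroup of finite index contains such a group. Let $\sX_p$ be the complement of the $\Q_p$-rational hyperplanes in $\PP^{n-1}$, viewed as a rigid space over $\C_p$. We write $\cA$, $\cM$ and $\Div$ for its analytic functions, its meromorphic functions and its locally finite divisors. The group $\GL_n(\Q_p)$ acts on functions by $(gf)(z)=f(g^tz)$. A \emph{rigid meromorphic class} is an element of $H^i(\Gamma,\cM^\times)$. Stabilizers of points of $\sX_p$ are abelian of rank at most $n-1$, so only classes of degree $i\le n-1$ have special values.

Some classes exist for formal reasons. For a nonzero $x_0\in\Q^n$, the automorphy factor $\gamma\mapsto z^t\gamma x_0/z^tx_0$ defines a class $j\in H^1(\Gamma,\cA^\times)$. We call a class \emph{elementary} if it is the product of a class coming from $H^i(\Gamma,\C_p^\times)$ and a class $j\smile b$ with $b\in H^{i-1}(\Gamma,\Z)$.

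In Section \ref{sec:eis} we assemble the pullbacks of the Eisenstein class by torsion sections of order dividing $Np^\infty$ into a $\Q$-vector space $\cE_N$. Put
\[
d(N)=\#\PP^{n-1}(\Z/N\Z)\cdot\#\{\text{Dirichlet characters }\chi \bmod N : \chi(p)=1,\ \chi(-1)=(-1)^n\}.
\]
A subscript $\Q$ denotes the tensor product with $\Q$.

\begin{theorem}\label{thm:A}
Let $n\ge3$.
\begin{enumerate}
\item For $i\le n-1$ we have $H^i(\Gamma,\Div)=0$, and hence $H^i(\Gamma,\cM^\times)=H^i(\Gamma,\cA^\times)$.
\item For $i\le n-2$, the space $H^i(\Gamma,\cM^\times)_\Q$ is spanned by elementary classes.
\item The space $\cE_N$ has dimension $d(N)$, and there is an exact sequence
\[
0\to H^{n-2}(\Gamma,\Q)\xrightarrow{\ j\smile\ }H^{n-1}(\Gamma,\cM^\times/\C_p^\times)_\Q\xrightarrow{\ \per\ }\cE_N\to0 .
\]
The quotient of $H^{n-1}(\Gamma,\cM^\times)_\Q$ by the elementary classes is identified with a subspace of $\cE_N$ of codimension at most one.
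\end{enumerate}
\end{theorem}

\subsection{Values at totally real fields}
Fix an embedding $\bar\Q\subset\C_p$. Let $F\subset\bar\Q$ be a totally real field of degree $n$ where $p$ is inert, and let $\tau\in F^n$ be any vector whose coordinates form a $\Q$-basis of $F$. Then $\tau\in\sX_p$, and its stabilizer $\Gamma_\tau\simeq\Z^{n-1}$ is a group of units of $F$. By Theorem \ref{thm:A}(1), every $J\in H^{n-1}(\Gamma,\cM^\times)$ can be restricted to $\Gamma_\tau$, evaluated at $\tau$, and paired with a fundamental class of $\Gamma_\tau$. This gives the \emph{special value} $J[\tau]\in\C_p^\times$.

For a number field $H$, let $\cO_H[1/p]^\times_-$ be the group of elements having absolute value $1$ at every place not above $p$, including the infinite ones.

\begin{theorem}\label{thm:B}
Let $n\ge3$ and let $p$ be odd. For every $J\in H^{n-1}(\Gamma,\cM^\times)$ and every $\tau$ as above, the number $J[\tau]$ is algebraic. A positive power of it belongs to $\cO_H[1/p]^\times_-$ for a CM abelian extension $H/F$ in which $p\cO_F$ splits completely.
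\end{theorem}

Theorem \ref{thm:value} gives $J[\tau]$ up to a root of unity as an explicit product of rational powers of Gross--Stark units, and so describes its Galois conjugates. The values also account for all the class fields that Theorem \ref{thm:B} allows.

\begin{corollary}\label{cor:C}
Fix $\tau$ as in Theorem \ref{thm:B}. As $N$ and $J$ vary, the fields $\bigcap_{k\ge1}F(J[\tau]^k)$ generate the maximal CM abelian extension of $F$ in which $p\cO_F$ splits completely.
\end{corollary}

We do not treat $n=2$. We also do not compute special values when $p=2$ or when $p$ ramifies in $F$.

\subsection{Related results in the literature}
Divisor-valued classes were computed by Darmon and Vonk \cite{DV} for $\SL_2$ and by Gehrmann \cite{Geh} for its inner forms. For the orthogonal groups of Darmon, Gehrmann and Lipnowski \cite{DGL}, classes valued in rational quadratic divisors were studied in four variables by Gehrmann and Sprehe \cite{GeS}. In these works such classes are abundant. We borrow from \cite{Geh} the use of duality to pass to stabilizers of divisors. Here the stabilizers are those of arbitrary analytic hypersurfaces, and the main point is a vanishing theorem for their homology with Steinberg coefficients.

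Our use of Franke's filtration is modeled on the computation of $H^*(\Gamma,\C)$ by Blasius, Franke and Grunewald \cite{BFG}. The Eisenstein class is that of Bergeron, Charollois and Garc\'ia \cite{BCG}, and its measure-valued form and Poisson transform are taken from \cite{RX}. To extend it to $\Gamma$ we use the logarithm sheaf of Beilinson, Kings and Levin \cite{BKL}; see also the adelic version of Galanakis and Spiess \cite{GaS}. A construction of a $p$-arithmetic Eisenstein class by symbol complexes is announced in \cite{RX}.

The arithmetic input to Theorem \ref{thm:B} is due to Dasgupta and Kakde \cite{DK1,DK2}. Proposition \ref{prop:log} is a version of Dasgupta's formula \cite{Das} adapted to our classes, and the idea of deducing such a formula from Gross's conjecture by means of auxiliary primes is his.

\subsection{Structure of the paper}
Section \ref{sec:div} proves Theorem \ref{thm:A}(1). Section \ref{sec:aut} bounds the space of analytic classes using automorphic forms. Section \ref{sec:eis} shows that Eisenstein classes attain the bound, which completes the classification. Section \ref{sec:val} computes the special values.

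\section{Divisors of rigid meromorphic classes}\label{sec:div}

In this section, we show that rigid meromorphic classes are analytic. We first restrict the possible stabilizers of a hypersurface of $\sX_p$, and then bound their homology.

\subsection{Functions and hypersurfaces}
Write $V=\Q_p^n$, $\PP=\PP^{n-1}(\Q_p)$ and $G=\SL_n(\Q_p)$. For a locally profinite set $Y$ and an abelian group $A$, let $\D(Y,A)$ be the group of homomorphisms to $A$ from the compactly supported locally constant functions $Y\to\Z$. When $Y$ is compact, $\D_0(Y,A)$ is the subgroup of elements of total mass zero.

\begin{theorem}[{Gekeler \cite{Gek}, Junger \cite{Jun}}]\label{thm:junger}
The Picard group of $\sX_p$ is trivial. There is a $\GL_n(\Q_p)$-equivariant isomorphism $r\colon\cA^\times/\C_p^\times\to\D_0(\PP,\Z)$ such that $f(z)/f(w)$ is the multiplicative integral of $x\mapsto z^tx/w^tx$ against $r(f)$.
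\end{theorem}

In particular, the sequence $0\to\cA^\times\to\cM^\times\to\Div\to0$ is exact.

\begin{definition}
A subgroup $S\subset\SL_n(\Q)$ is \emph{small} if none of its subgroups has Zariski closure equal to $\SL_n$, to the symplectic group of a nondegenerate alternating form on $\Q^n$, or to the group $1\times\SL(W')$ for a decomposition $\Q^n=W\oplus W'$ with $\dim W=1$.
\end{definition}

\begin{lemma}\label{lem:small}
Let $\Delta\subset\SL_n(\Q)$ be arithmetic and let $Z\subset\sX_p$ be a closed irreducible analytic hypersurface. The stabilizer of $Z$ in $\Delta$ is small.
\end{lemma}
\begin{proof}
Suppose that a subgroup $S'$ of the stabilizer is Zariski dense in one of the listed groups $H$. The closure of $S'$ in $G$ is an infinite compact Lie group preserving $Z$. Its Lie algebra is a nonzero $H$-stable subspace of the simple Lie algebra $\mathfrak h_{\Q_p}$, so it equals $\mathfrak h_{\Q_p}$. Thus the vector fields defined by $\mathfrak h$ are tangent to $Z$ at its smooth points.

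But these vector fields span the tangent space at every point of $\sX_p$. In the first two cases $H$ is transitive on projective space. In the third it is transitive outside a rational point and a rational hyperplane, because $n-1\ge2$. This is a contradiction.
\end{proof}

\subsection{Homology with Steinberg coefficients}
Let $\St$ be the Steinberg module of $\Q^n$. Fix a compact open subgroup $K\subset G$ and put $\Delta=\Gamma\cap K$. This arithmetic group is torsion-free. An element of $\Delta$ has determinant $1$ on any rational subspace that it preserves, since this determinant is $\pm1$ and is congruent to $1$ modulo $N$. For a subgroup $S\subset\Delta$, Borel--Serre duality \cite{BS} and Shapiro's lemma give
\begin{equation}\label{eq:dual}
H^i(\Delta,\Z[\Delta/S])\simeq H_{\binom n2-i}(S,\St).
\end{equation}

\begin{proposition}\label{prop:steinberg}
If $S\subset\Delta$ is small, then $H_m(S,\St)=0$ for all $m\ge\binom{n-1}2$.
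\end{proposition}
\begin{proof}
Put $b=\binom{n-1}2$.

\emph{Step 1: the reducible case.} Suppose that $S$ preserves a rational subspace $W$ of dimension $a$, with $0<a<n$. By a theorem of Reeder \cite{Ree},
\[
\St\simeq\bigoplus_{W'}\St(W)\otimes\St(W')
\]
as a module for the stabilizer of $W$, where $W'$ runs over the complements of $W$. Hence $H_m(S,\St)$ is a sum of groups $H_m(S',\St(W)\otimes\St(W'))$, where $S'=S\cap\Delta'$ and $\Delta'=\Delta\cap(\SL(W)\times\SL(W'))$. By duality for $\Delta'$, such a group equals
\[
H^{\binom a2+\binom{n-a}2-m}(\Delta',\Z[\Delta'/S']).
\]
The degree is negative unless $a\in\{1,n-1\}$ and $m=b$, when it is zero. In that case $S'$ has infinite index in $\Delta'$ because $S$ is small, so $\Z[\Delta'/S']$ has no invariants.

\emph{Step 2: a general bound.} From now on $S$ acts irreducibly on $\Q^n$, so its Zariski closure $H$ is reductive. Let $u$ be the dimension of a maximal unipotent subgroup of $H_\C$. The Solomon--Tits theorem gives an exact sequence
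\begin{equation}\label{eq:ST}
0\to\St\to C^0\to C^1\to\dots\to C^{n-1}=\Z\to0,
\end{equation}
where $C^k$ is the free abelian group on rational flags with $n-k$ graded pieces. Therefore $H_m(S,\St)$ has a filtration by subquotients of the groups $H_{m+k}(S,C^k)$.

The stabilizer in $S$ of such a flag is a discrete torsion-free subgroup of $H'(\R)$, where $H'\subset H$ consists of the elements that preserve the flag and have determinant $1$ on each graded piece. The real rank of $H'$ is at most $k$, and its unipotent subgroups have dimension at most $u$. By the Iwasawa decomposition, the quotient of $H'(\R)$ by a maximal compact subgroup is a contractible manifold of dimension at most $k+u$. Thus $H_{m+k}(S,C^k)=0$ for $m>u$, and we are done if $u<b$.

\emph{Step 3: the inequality $u<b$.} The irreducible constituents of $\C^n$ under the identity component $H^0$ are permuted transitively, up to isomorphism, by $S$ and the Galois group. They therefore have a common dimension $d$. If $d<n$, then
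\[
u\le n(d-1)/2\le n(n-2)/4<b .
\]

Suppose that $d=n$, so that $\mathfrak h_\C$ is semisimple and irreducible. Such a Lie algebra is $\mathfrak{sl}_n$ or $\mathfrak{sp}_n$ if it contains a nilpotent matrix of rank one \cite[Chapter 1]{Kat}. As $S$ is small, there is no such matrix. Conjugate the Lie algebra $\mathfrak u$ of a maximal unipotent subgroup into the strictly upper triangular matrices. Deleting the first row and column is then an injective homomorphism from $\mathfrak u$ to the strictly upper triangular matrices of size $n-1$. Hence $u\le b$.

If $u=b$, this homomorphism is bijective, and $\mathfrak h_\C$ has rank $\dim\mathfrak u/[\mathfrak u,\mathfrak u]=n-2$. By the list of the smallest representations of the simple Lie algebras, the irreducible subalgebras of $\mathfrak{sl}_n$ of rank $n-2$ are $\mathfrak{so}_3$, $\mathfrak{so}_4$ and $\mathfrak{sp}_4$. The last is excluded, and $\mathfrak{so}_4$ has $u=2<3$.

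\emph{Step 4: conics.} It remains to prove $H_1(S,\St)=0$ when $n=3$ and $S$ normalizes $\SO(q)$ for a nondegenerate rational quadratic form $q$. Then $S\subset\SO(q)$, so $S$ has cohomological dimension at most $2$. The stabilizer in $S$ of a line or a plane fixes a nonzero vector, and so has cohomological dimension at most $1$. By \eqref{eq:ST}, the group $H_1(S,\St)$ injects into the kernel of $H_1(S,C^0)\to H_1(S,C^1)$.

Stabilizers of full flags are unipotent. They are trivial unless the flag is $\ell\subset\ell^\perp$ with $\ell$ isotropic. Such a flag is determined by $\ell$, so $H_1(S,C^0)$ injects into the homology of the summand of $C^1$ spanned by the lines. The kernel is therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
Choose an increasing admissible covering of $\sX_p$ by $K$-stable affinoids $X_1\subset X_2\subset\cdots$, and put $X_0=\emptyset$. Let $\mathcal Z_k$ be the set of irreducible hypersurfaces of $\sX_p$ that meet $X_k$ but not $X_{k-1}$. Then $\Div=\prod_k\Z[\mathcal Z_k]$ as a $\Delta$-module. The cohomology of $\Delta$ commutes with products and with direct sums. Lemma \ref{lem:small}, Proposition \ref{prop:steinberg} and \eqref{eq:dual} thus give $H^i(\Delta,\Div)=0$ for $i\le\binom n2-\binom{n-1}2=n-1$.

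The group $\Gamma$ acts on the contractible Bruhat--Tits building of $G$, with cell stabilizers of the form $\Gamma\cap K$. The spectral sequence of this action gives the same vanishing for $\Gamma$.
\end{proof}

\section{Analytic classes and automorphic forms}\label{sec:aut}

In this section, we express the cohomology of $\Gamma$ with values in measures on $\PP$ through the cohomology of its arithmetic subgroups, and bound its dimension.

\subsection{Cohomology in low degree}
Put $\cH^i=\varinjlim_K H^i(\Gamma\cap K,\Q)$, where $K$ runs over the compact open subgroups of $G$. Since $\Gamma$ is dense in $G$, this is an admissible representation of $G$. By an \emph{invariant form} we mean an $\SL_n(\R)$-invariant differential form on $\SL_n(\R)/\SO_n$. Recall that all arithmetic subgroups of $\SL_n(\Q)$ are congruence subgroups.

\begin{theorem}\label{thm:low}
\begin{enumerate}
\item For an arithmetic group $\Delta\subset\SL_n(\Q)$ and $i\le n-2$, the space $H^i(\Delta,\C)$ is spanned by invariant forms.
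\item The group $\SL_n(\Z/N\Z)$ acts trivially on $H^n(\Gamma,\C)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is due to Li and Sun \cite[Example 1.10]{LS}. By \cite{BFG}, the space $H^*(\Gamma,\C)$ is the sum of the invariant forms and of the cuspidal cohomology that is Steinberg at $p$, the latter shifted upward by $n-1$ degrees. By (1), the second summand begins in degree at least $2n-2>n$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $U'\subset\SL_n(\R)$ be a discrete subgroup conjugate to a group of positive diagonal matrices. The class of an invariant form of positive degree restricts to zero on $U'$.
\end{lemma}
\begin{proof}
The group $U'$ preserves a maximal flat. The restriction of the form to this flat is an $S_n$-invariant vector in a positive exterior power of the reflection representation, and so it is zero.
\end{proof}

Let $I$ be the space of locally constant functions $\PP\to\Q$. It is a nonsplit extension of the absolutely irreducible representation $v=I/\Q$ by the trivial one. As $n\ge3$, the representation $v$ is not trivial, not Steinberg, and not isomorphic to its analog for the dual projective space \cite[Chapter X]{BW}.

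\begin{proposition}\label{prop:franke}
\begin{enumerate}
\item The $G$-invariants of $\cH^{n-1}\otimes\C$ are spanned by invariant forms.
\item We have $\dim\Hom_G(I,\cH^{n-1})\le d(N)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We extend scalars to $\C$. Let $K^p\subset\prod_{\ell\ne p}\SL_n(\Z_\ell)$ be the principal congruence subgroup of level $N$. Let $\mathfrak A$ be the space of $K^p$-invariant automorphic forms on $\SL_n$ whose generalized infinitesimal character is that of the trivial representation, and let $\mathfrak A_{\rm disc}$ be its square-integrable part. Write $H^i(-)$ for $(\mathfrak{sl}_n,\SO_n)$-cohomology.

We use the following results of Franke \cite[Theorems 14 and 18, \S7.4]{Fra}. First, $\cH^i=H^i(\mathfrak A)$. Second, $\mathfrak A/\mathfrak A_{\rm disc}$ has a finite filtration whose associated graded is a direct summand of
\[
\bigoplus_{P,\Pi,\lambda}\Ind_P\bigl(\Pi\otimes\lambda\otimes\mathrm{Sym}(\mathfrak a_P^*)\bigr)^{K^p}.
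\]
Here $P=MN_P$ is a proper standard parabolic subgroup, $\Pi$ runs over the unitary discrete spectrum of $M$, the real part of $\lambda$ is dominant, and induction is normalized. Third, the degree $i$ cohomology of a term is
\begin{equation}\label{eq:piece}
\Ind_P(\Pi_f\otimes\lambda)^{K^p}\otimes\bigoplus_w H^{i-\ell(w)}(\mathfrak m,K_M;\Pi_\infty\otimes E_w).
\end{equation}
In this formula $w$ runs over the Kostant representatives with $\lambda=-w\rho|_{\mathfrak a_P}$, the module $E_w$ is the corresponding summand of $H^{\ell(w)}(\mathfrak n_P)$, and $\mathfrak m$ is the Lie algebra of the derived group of $M$.

Call an irreducible representation of $G$ \emph{linked} if it has the cuspidal support of the trivial representation. An admissible representation has a canonical direct summand containing exactly its linked subquotients, and taking this summand is an exact functor. We determine when \eqref{eq:piece} has a nonzero linked part.

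The cuspidal support of the trivial representation is given by the exponents $\frac{n-1}2,\frac{n-3}2,\dots,\frac{1-n}2$, which are distinct and differ by integers. The representation $\Pi_p$ occurs in the restriction of an irreducible unitary representation of a product of groups $\GL_m(\Q_p)$ \cite{Tad2}. We apply Tadi\'c's classification \cite{Tad1} to each factor. A complementary series has two exponents whose difference is not an integer. A product of two generalized Speh representations whose exponents differ by integers has a repeated exponent. So does a single one, unless it is a character or a twist of the Steinberg representation. Hence each factor is of one of these last two types.

It follows that the blocks of $M$ divide the exponents into segments, whose centers are the coordinates of $\lambda$. Dominance puts the segments in decreasing order, so $\lambda=\rho_P$. Now $\rho-w\rho$ is a sum of $\ell(w)$ distinct roots in $\mathfrak n_P$, and its restriction to $\mathfrak a_P$ is $2\rho_P$. Therefore
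\[
\ell(w)=\dim N_P\ge n-1.
\]
So there is no linked part in degree less than $n-1$.

In degree $n-1$, the parabolic has type $(1,n-1)$ or $(n-1,1)$, and the last factor of \eqref{eq:piece} is an $H^0$. Thus $M\simeq\GL_{n-1}$ and $\Pi=\chi\circ\det$ for a Dirichlet character $\chi$. As $M$ acts on $E_w$ through $\det^{\pm n}$, we have $\chi(-1)=(-1)^n$. Being linked forces the local component $\chi_p$ to be trivial. The $K^p$-invariants away from $p$ have dimension $\#\PP^{n-1}(\Z/N\Z)$ if the conductor of $\chi$ divides $N$, and vanish otherwise.

We conclude that the linked part of $H^{n-1}(\mathfrak A/\mathfrak A_{\rm disc})$ has a filtration whose associated graded embeds in $(I_1\oplus I_2)^{d(N)}$. Here $I_1$ and $I_2$ are the smooth duals of $I$ and of its analog for the dual projective space. These two representations have no invariant vectors, and their socles are irreducible and not isomorphic. In particular, $\dim\Hom_G(I,I_1\oplus I_2)\le1$.

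The representation $H^{n-1}(\mathfrak A_{\rm disc})$ is semisimple. By the same application of \cite{Tad1}, its linked constituents are trivial or Steinberg. Its image in $\cH^{n-1}$ therefore receives no nonzero map from $I$, which proves (2). Moreover, every invariant vector of $\cH^{n-1}$ comes from a discrete automorphic representation that is trivial at $p$. Such a representation is trivial by strong approximation, which proves (1).
\end{proof}

\subsection{The period map}
Let $\nu\in H^{n-1}(\Gamma,\D(\PP,\Q))$. A function $f\in I$ is fixed by some $K$, and integrating it against $\nu$ gives a class in $H^{n-1}(\Gamma\cap K,\Q)$. This defines
\[
\per\colon H^{n-1}(\Gamma,\D(\PP,\Q))\to\Hom_G(I,\cH^{n-1}).
\]
For a class $J$ valued in $\cA^\times$ or $\cA^\times/\C_p^\times$, we write $\per(J)=\per(r(J))$.

\begin{proposition}\label{prop:per}
\begin{enumerate}
\item If $A$ is torsion-free, then $H^i(\Gamma,\D(\PP,A))=H^i(\Gamma,\D(\PP,\Z))\otimes A$, and likewise for $\D_0$.
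\item We have $H^i(\Gamma,\D(\PP,\Q))=0$ for $i\le n-2$, and $\per$ is an isomorphism.
\item Restriction identifies $H^{n-1}(\Gamma,\Q)$ with $(\cH^{n-1})^G$.
\end{enumerate}
\end{proposition}
\begin{proof}
The trivial representation $\Z$ and the integral form of $v$ have finite resolutions by finite sums of representations compactly induced from finitely generated free abelian groups on compact open subgroups \cite[\S6, Theorem 8]{SS}. Together with the finiteness properties of arithmetic groups \cite{BS}, this gives (1).

The functor $M\mapsto\varinjlim_KM^{\Gamma\cap K}$, from $\Q[\Gamma]$-modules to smooth representations of $G$, is right adjoint to restriction. It therefore preserves injectives. For a smooth representation $\pi$ we obtain a spectral sequence
\[
\Ext^a_G(\pi,\cH^b)\Longrightarrow H^{a+b}(\Gamma,\Hom(\pi,\Q)).
\]
By Theorem \ref{thm:low}(1), $G$ acts trivially on $\cH^b$ for $b\le n-2$. The smooth dual of $I$ is the unnormalized induction of the modulus character $\delta$ of a maximal parabolic subgroup, with Levi factor $M$. Hence $\Ext^*_G(I,\Q)=\Ext^*_M(\Q,\delta)=0$, because $\delta$ is nontrivial on the center of $M$. Taking $\pi=I$ gives (2), the edge map being $\per$. Since $\Ext^a_G(\Q,\Q)=0$ for $a>0$, taking $\pi=\Q$ gives (3).
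\end{proof}

\section{The Eisenstein classes}\label{sec:eis}

In this section, we construct $d(N)$ independent elements of $\Hom_G(I,\cH^{n-1})$ and finish the proof of Theorem \ref{thm:A}. We then lift them to classes that can be evaluated at special points.

\subsection{Pullbacks by torsion sections}
Fix a prime $c\nmid Np$ and put $R=\Z_{(c)}$. In this section and the next, $\Delta$ denotes a torsion-free arithmetic subgroup of $\SL_n(R)$, and $L$ a lattice in $\Q^n$ with $L\otimes R=R^n$. If $\Delta$ preserves $L$, we have a torus bundle $T_L$ with fiber $\R^n/L$ over $\Delta\backslash\SL_n(\R)/\SO_n$.

\begin{theorem}[{\cite{BCG}; see \cite[Theorem 2.4]{RX}}]\label{thm:bcg}
There is a unique class $z_L\in H^{n-1}(T_L-T_L[c],\Z[1/c])$ whose residue is $T_L[c]-c^n\{0\}$ and which is fixed by the pushforward $[a]_*$ for all positive integers $a$ prime to $c$.
\end{theorem}

Let $\cS^0$ be the group of functions on $R^n$ generated by the characteristic functions of the cosets $x+L$ with $x\notin L$. If $\Phi\in\cS^0$ is fixed by $\Delta$, choose a $\Delta$-stable $L$ under which it is periodic, and put
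\[
\Eis(\Phi)=\sum_{x\in\Delta\backslash(R^n/L)}\Phi(x)\,\mathrm{cor}_{\Delta_x}^{\Delta}(x^*z_L)\in H^{n-1}(\Delta,\Z[1/c]).
\]
For $L'\subset L$, the pushforward of $z_{L'}$ along $T_{L'}\to T_L$ has the two properties of Theorem \ref{thm:bcg}. So $\Eis(\Phi)$ does not depend on $L$. Uniqueness also shows that it is compatible with restriction in $\Delta$, and that
\begin{equation}\label{eq:equiv}
g\cdot\Eis(\Phi)=\sgn(\det g)\,\Eis(g\Phi),\qquad g\in\GL_n(R).
\end{equation}
In particular, $\Eis(a\Phi)=\Eis(\Phi)$ when $a\in R^\times$ is a positive scalar acting on $R^n$.

Let $\cT$ be the group of integral combinations of characteristic functions of cosets $x+L[1/p]\subset R^n$ that are invariant under multiplication by $p$ on $R^n$. Let $\cT^0$ be the subgroup of those vanishing at $0$. Let $\cT_N\subset\cT$ consist of the $p$-invariant functions on $N^{-1}\Z[1/p]^n/\Z[1/p]^n=N^{-1}\Z^n/\Z^n$. These are fixed by $\Gamma$.

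Put $\X=(V-\{0\})/p^\Z$, a compact set mapping onto $\PP$. Given a locally constant $f\colon\X\to\Z$, choose a compactly supported locally constant function $\tilde f$ on $V-\{0\}$ with $\sum_k\tilde f(p^kx)=f(x)$. For $\varphi\in\cT$ the product $\tilde f\varphi$ lies in $\cS^0$, and $\Eis(\tilde f\varphi)$ is independent of $\tilde f$ by \eqref{eq:equiv}.

\begin{definition}
If $\varphi\in\cT$ is fixed by $\Gamma$, define $E(\varphi)\in\Hom_G(I,\cH^{n-1})$ by $f\mapsto\Eis(\tilde f\varphi)$. Let $\cE_N$ be the span of the $E(\varphi)$ with $\varphi\in\cT_N$.
\end{definition}

If $\varphi$ is fixed by $\Delta$, Shapiro's lemma turns the classes $\Eis(\tilde f\varphi)$ into a compatible system of classes valued in the measures on the finite quotients of $\X$. The cohomology of $\Delta$ commutes with inverse limits of finitely generated $\Z_p$-modules. As in \cite[\S4]{RX}, we thus get a unique class
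\[
\mu_\varphi\in H^{n-1}(\Delta,\D(\X,\Z_p))\quad\text{with}\quad\int f\,d\mu_\varphi=\Eis(\tilde f\varphi)\ \text{ in }H^{n-1}(\Delta_f,\Z_p)
\]
for all $f$, where $\Delta_f$ is the stabilizer of $f$.

\begin{lemma}\label{lem:mass}
The total mass of $\mu_\varphi$ is torsion, and it is zero if $\varphi\in\cT^0$.
\end{lemma}
\begin{proof}
For a $\Delta$-stable lattice $L_p\subset V$, the mass is $\Eis((1_{L_p}-1_{pL_p})\varphi)$. If $\varphi(0)=0$, the two terms lie in $\cS^0$ and cancel by \eqref{eq:equiv}. This leaves the characteristic function of $\Z[1/p]^n$, which is treated in \cite[Proposition 3.10]{RX}.
\end{proof}

\subsection{Periods along unipotent subgroups}
Take $L=\Z^n$ and let $\lambda\colon\Z^n\to\Z$ be a primitive linear form. The transformations $x\mapsto x+\lambda(x)w$, for $w\in\ker\lambda$, form a group $N_\lambda\simeq\Z^{n-1}$. The \emph{period} of a class of degree $n-1$ along $N_\lambda$ is its value on the fundamental class of a sufficiently small subgroup of finite index, divided by the index. Let $B_n$ be the periodic Bernoulli function.

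\begin{lemma}\label{lem:bern}
Let $x\in R^n/\Z^n$ with $t=\lambda(x)\ne0$. For a suitable orientation of $N_\lambda$, the period of $x^*z_L$ along $N_\lambda$ is
\[
\beta(t)=\tfrac1n\bigl(B_n(ct)-c^nB_n(t)\bigr).
\]
\end{lemma}
\begin{proof}
Pull the bundle back to the classifying torus of a subgroup of $N_\lambda$ of finite index. Use coordinates $b\in\R^{n-1}$ on the base and $(y,t)$ on the fiber, so that $w$ acts by $(b,y,t)\mapsto(b+w,y+tw,t)$. Over an interval $k/c<t<(k+1)/c$, the coordinates $(b,y-tb,t)$ identify the total space with the product of two $(n-1)$-tori and the interval. There $z_L$ is represented by a form with constant coefficients, and the section $x$ is the graph of an affine map with linear part $-t$.

Hence on this interval the period is a polynomial $\beta'(t)$ of degree at most $n-1$, independent of $y$. Up to a fixed sign, its coefficient of $t^{n-1}$ is the integral of $z_L$ over a subtorus $\{t=\text{const}\}$ of a fiber. By the residue condition, with a suitable orientation this coefficient jumps by $-c^{n-1}$ at each $k/c\ne0$ and by $c^n-c^{n-1}$ at $0$. Invariance under $[a]_*$ gives
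\[
a^{n-1}\sum_{at'=t}\beta'(t')=\beta'(t).
\]

The function $\beta$ has all of these properties. Apply the last identity to $\beta-\beta'$ with $a=c+1$. It shows that each jump of the $i$th derivative equals $a^{n-1-i}$ times itself, and so vanishes for $i\le n-2$. The jumps for $i=n-1$ vanish by the choice of orientation. Thus $\beta-\beta'$ is constant, and the same identity shows that it is zero.
\end{proof}

\begin{proposition}\label{prop:span}
We have $\cE_N=\Hom_G(I,\cH^{n-1})$, and this space has dimension $d(N)$. In particular, $\cE_N$ is independent of $c$.
\end{proposition}
\begin{proof}
For $\varphi\in\cT_N\otimes\C$ put $\hat\varphi(\lambda)=\sum_x\varphi(x)e^{2\pi i\lambda(x)}$. Consider the functions $\varphi=\sum_\chi\varphi_\chi$, where $\chi$ runs over the characters counted by $d(N)$, and where $\hat\varphi_\chi$ is supported on the primitive vectors modulo $N$ and satisfies $\hat\varphi_\chi(m\lambda)=\chi(m)\hat\varphi_\chi(\lambda)$. They form a space of dimension $d(N)$. By Proposition \ref{prop:franke}(2), it suffices to show that $E$ is injective on this space.

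Given $\lambda$, let $f$ be the characteristic function of the residue class of a point of $\PP^{n-1}(\mathbb F_p)$ at which $\lambda$ does not vanish. Take $\tilde f$ supported on $p^{-1}\Z_p^n-\Z_p^n$. By Lemma \ref{lem:bern}, the period of $E(\varphi)(f)$ along $N_\lambda$ is
\[
\sum_{k=1}^{p-1}\sum_x\varphi(x)\,\beta\bigl(k/p+\lambda(x)\bigr).
\]
The Fourier expansion of $B_n$ gives $\beta(t)=\kappa\sum_{c\nmid m}m^{-n}e^{2\pi imt}$ with $\kappa\ne0$. So the period equals
\[
2\kappa\,(p^{1-n}-1)\sum_\chi\bigl(1-\chi(c)c^{-n}\bigr)L(n,\chi)\,\hat\varphi_\chi(\lambda).
\]
The coefficient of each $\hat\varphi_\chi(\lambda)$ is nonzero, and every primitive vector modulo $N$ lifts to a primitive $\lambda$. Hence $E(\varphi)=0$ implies $\varphi=0$.
\end{proof}

\begin{proposition}\label{prop:lift}
If $\varphi\in\cT_N$ and $\varphi(0)=0$, then $E(\varphi)$ lies in $\per(H^{n-1}(\Gamma,\cA^\times)_\Q)$.
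\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:lift} and of Theorem \ref{thm:A}(2), (3)]
Consider the sequence
\[
0\to\D_0(\PP,\Z)\to\D(\PP,\Z)\to\Z\to0.
\]
Its connecting map is the cup product with $r(j)$. Proposition \ref{prop:per}(2) then gives part (2) of the theorem. By Proposition \ref{prop:span}, Lemma \ref{lem:mass} and Proposition \ref{prop:per}(3), the total mass map $H^{n-1}(\Gamma,\D(\PP,\Q))\to H^{n-1}(\Gamma,\Q)$ is zero. Together with Theorem \ref{thm:A}(1), this gives the exact sequence in part (3).

The obstruction to lifting from $\cA^\times/\C_p^\times$ to $\cA^\times$ vanishes on the classes $j\smile b$. It therefore defines an $\SL_n(\Z/N\Z)$-equivariant map $\cE_N\to H^n(\Gamma,\Q)\otimes\C_p^\times$. By Theorem \ref{thm:low}(2), the obstruction for $E(\varphi)$ depends only on the average of $\varphi$ over $\SL_n(\Z/N\Z)$. If $\varphi(0)=0$, this average is a combination of the functions $1_{m^{-1}\Z[1/p]^n}-1_{\Z[1/p]^n}$ with $m\mid N$. These are killed by $E$, by \eqref{eq:equiv}. This proves the proposition, and with it the last assertion of part (3).
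\end{proof}

\subsection{Extension of the measure-valued class to $\Gamma$}
To compare a rigid class with the Poisson transform of $\mu_\varphi$, we need $\mu_\varphi$ on the whole $p$-arithmetic group. The argument follows \cite{BKL}.

\begin{proposition}\label{prop:solenoid}
Let $\varphi\in\cT$ be fixed by $\Gamma$. There is a class in $H^{n-1}(\Gamma,\D(\X,\Z_p))$ whose restriction to every $\Gamma\cap K$ is $\mu_\varphi$.
\end{proposition}
\begin{proof}
Choose $m$ prime to $c$ such that $\varphi$ is periodic under $\Lambda=m\Z[1/p]^n$. Then $\varphi$ is a function on a finite $\Gamma$-stable subgroup $T\subset R^n/\Lambda$. The group $\tilde\Gamma=\Gamma\times p^\Z$ acts on the solenoid $\Sigma=(\R^n\times V)/\Lambda$, whose torsion subgroup is the diagonal copy of $\Q^n/\Lambda$. Let $\mathscr D$ be the equivariant sheaf on $\Sigma$ whose pullback to $\R^n\times V$ is the inverse image of the flabby sheaf $\D(-,\Z_p)$ on $V$.

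Let $L_p\subset V$ be a lattice and $L=\Lambda\cap L_p$. Dividing by $\{0\}\times L_p$ gives a proper map $q\colon\Sigma\to\R^n/L$ with profinite fibers, and $q_*\mathscr D$ is the local system $\Z_p[[L_p]]$. Its cohomology is computed by the Koszul complex of a regular sequence. Thus $H^*(\Sigma,\mathscr D)$ is $\Z_p$, concentrated in degree $n$. The cohomology with support in any point maps isomorphically onto it. By the localization sequence, there is a unique equivariant class
\[
z\in H^{n-1}_{\tilde\Gamma}(\Sigma-\Sigma[c],\mathscr D)
\]
with residue $\Sigma[c]-c^n\{0\}$. By uniqueness it is fixed by $[a]_*$ for $a$ prime to $c$. On restricting to the stabilizer of $L$, the total mass map $q_*\mathscr D\to\Z_p$ therefore sends $z$ to $z_L$.

Pull $z$ back along the equivariant map
\[
(V-\{0\})\times T\to\Sigma-\Sigma[c],\qquad(x,t)\mapsto t-(0,x),
\]
and pair it with $\varphi$. We get a class in $H^{n-1}(\tilde\Gamma,\D(V-\{0\},\Z_p))$. This group is $H^{n-1}(\Gamma,\D(\X,\Z_p))$, as the coefficient module is coinduced for $p^\Z$. The point $(x,t)$ lies above the torsion point $y\in R^n/L$ with $y\equiv x$ modulo $L_p$ and $y\equiv t$ modulo $\Lambda$. So the integral of $f$ against our class is $\Eis(\tilde f\varphi)$, as required.
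\end{proof}

\section{Special values and Gross--Stark units}\label{sec:val}

In this section, we prove Theorem \ref{thm:B} and Corollary \ref{cor:C}. Let $p$ be odd, and let $F$ and $\tau$ be as in the introduction. We identify $\Q^n$ with $F$ by $x\mapsto\tau^tx$, so that $V=F_p$ and $\X=\cO_p^\times$, where $\cO_p$ is the ring of integers of $F_p$. We choose $c>n+1$ inert in $F$ and large enough that $R^n=\cO_F\otimes R$. Since $p$ is inert, Chebotarev's theorem provides infinitely many such $c$. Let $U$ be the group of totally positive units of $F$, and $U_p=U\times p^\Z$.

\subsection{Zeta values and Gross--Stark units}
Let $H/F$ be a finite abelian extension, and let $S$ be a finite set of primes of $F$ which contains the ramified primes and does not contain $c$. Write $\sigma_{\mathfrak a}$ for the Artin symbol of $\mathfrak a$. We use the smoothed partial zeta values
\[
\zeta^H_S(\sigma)=\zeta_S(\sigma,0)-c^n\zeta_S(\sigma\sigma_c^{-1},0)\in\Z,\qquad\sigma\in\Gal(H/F).
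\]
They change sign when $\sigma$ is multiplied by a complex conjugation, because $L_S(\chi,0)=0$ unless $\chi$ is totally odd. The local reciprocity map $\rec_p$ is normalized to send uniformizers to arithmetic Frobenius elements.

\begin{theorem}[Dasgupta--Kakde]\label{thm:DK}
Suppose that $p\cO_F\notin S$ splits completely in $H$, so that $H\subset F_p$. There is an element $u_{H,S}\in\cO_H[1/p]_-^\times\otimes\Z[1/2]$, unique up to torsion, with
\[
\ord_p(\sigma u_{H,S})=\zeta^H_S(\sigma)\quad\text{for all }\sigma.
\]
Let $H'\supset H$ be a finite abelian extension of $F$ unramified outside $S$, $p$ and $\infty$. Let $\Xi$ be a homomorphism from $\Gal(H'/H)$ to a finite abelian $p$-group, and let $\tilde\sigma$ be a lift of $\sigma$ to $H'$. Then
\[
\Xi\bigl(\rec_p(\sigma u_{H,S})\bigr)=-\sum_{g\in\Gal(H'/F),\ g|_H=\sigma}\zeta^{H'}_{S\cup\{p\}}(g)\,\Xi(g\tilde\sigma^{-1}).
\]
\end{theorem}
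\begin{proof}
For CM fields this is the Brumer--Stark conjecture away from $2$ \cite{DK1} together with \cite[Theorem 1.4]{DK2}. In general, replace $H$ and $H'$ by the largest subfields on which all complex conjugations agree. The homomorphism $\Xi$ descends since $p$ is odd, and the right sides of both formulas are multiplied by the same power of $2$. If the new $H$ is totally real, both right sides vanish and we take $u_{H,S}=1$.
\end{proof}

Let $K_\fm$ be the narrow ray class field of modulus $\fm$. When an ideal appears in place of $S$, it stands for the set of its prime divisors. For $\Phi\in\cS^0$ fixed by $\Delta$, put $U'=U\cap\Delta$ and
\[
Z(\Phi)=[U:U']^{-1}\langle\Eis(\Phi),[U']\rangle\in\Q .
\]
We orient $U$ as in \cite[\S6.2]{RX}.

\begin{proposition}\label{prop:zeta}
Let $\fd$ be a fractional ideal and $\fm\ne\cO_F$ an integral ideal, both prime to $c$. Let $x\in\fd$ be totally positive, with $x\fd^{-1}$ prime to $\fm$. If $\Phi$ is the characteristic function of $U\cdot(x+\fm\fd)$, then $Z(\Phi)=\zeta^{K_\fm}_\fm(\sigma_c\sigma_{x\fd^{-1}})$.
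\end{proposition}
\begin{proof}
Let $\Phi'$ be the characteristic function of $U\cdot(x+c^{-1}\fm\fd)$. The period formula of \cite[\S12]{BCG}, also recalled in the proof of \cite[Theorem 6.8]{RX}, says that $Z(\Phi)$ is the value at $s=0$ of
\[
2^{-n}\sum_{y\in F^\times/U}\bigl(\Phi'(y)-c^n\Phi(y)\bigr)\frac{\sgn(\mathrm Ny)}{|\mathrm Ny|^s}.
\]
The totally positive $y$ contribute the stated zeta value to the sum. Each of the $2^n$ choices of signs contributes the same amount, by the behavior of the zeta values under complex conjugation.
\end{proof}

\subsection{Values of the log-rigid Eisenstein classes}
Let $\varphi\in\cT$ be fixed by $\Delta$, and put $U'=U\cap\Delta$. By Lemma \ref{lem:mass}, $\mu_\varphi$ has a lift $\mu_0\in H^{n-1}(\Delta,\D_0(\X,\Z_p))_\Q$. Normalize the logarithm by $\log_pp=0$. Integration of $\log_px$ is a $U$-invariant functional on $\D_0(\X,\Z_p)$, so we may define
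\[
\cJ(\varphi)=[U:U']^{-1}\Bigl\langle\int_\X\log_px\,d\mu_0,\ [U']\Bigr\rangle\in F_p .
\]
Two lifts differ by the image of a class $b\in H^{n-2}(\Delta,\Q_p)$. Since $n-2>0$, Theorem \ref{thm:low}(1) and Lemma \ref{lem:flat} show that $b$ restricts to zero on $U'$. Thus $\cJ(\varphi)$ is independent of all choices, and is additive in $\varphi$. An element $\alpha\in F^\times$ prime to $c$ commutes with $U$ and changes $\log_px$ by a constant. So \eqref{eq:equiv} gives
\begin{equation}\label{eq:sign}
\cJ(\alpha\varphi)=\sgn(\mathrm N\alpha)\,\cJ(\varphi).
\end{equation}

\begin{definition}\label{def:standard}
Let $\fd$ be a fractional ideal and $\ff\ne\cO_F$ an integral ideal, both prime to $pc$. Let $x\in\fd$ be totally positive, with $x\fd^{-1}$ prime to $\ff$. The characteristic function $\varphi\in\cT^0$ of $U_p\cdot(x+\ff\fd[1/p])$ is called \emph{standard}. Let $H_\ff$ be the largest subfield of $K_\ff$ in which $p\cO_F$ splits completely, and put
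\[
u(\varphi)=\sigma_c\sigma_{x\fd^{-1}}(u_{H_\ff,\ff}).
\]
\end{definition}

The average over $U$ of any element of $\cT^0$ is a rational combination of standard functions. Indeed, it is periodic under $\mathfrak b[1/p]$ for some ideal $\mathfrak b$, and the nonzero $U_p$-orbits in $R^n/\mathfrak b[1/p]$ have the above form.

For standard $\varphi$, consider the totally positive $y\in\cO_p$ in the support of $\varphi$. The map $y\mapsto y\fd^{-1}$ identifies their $U$-orbits with the integral ideals prime to $\ff$ whose Artin symbol in $H_\ff$ is $\sigma_{x\fd^{-1}}$. Hence Proposition \ref{prop:zeta} gives
\begin{equation}\label{eq:ord}
Z(1_{\cO_p}\varphi)=\ord_pu(\varphi).
\end{equation}

\begin{proposition}\label{prop:log}
If $\varphi$ is standard, then $\cJ(\varphi)=\log_pu(\varphi)$.
\end{proposition}
\begin{proof}
Fix $\Delta$ fixing $\varphi$, and put $U'=U\cap\Delta$, $m=[U:U']$, $H=H_\ff$ and $\sigma=\sigma_c\sigma_{x\fd^{-1}}$. We prove that for every $k\ge1$ the two sides are congruent modulo $p^k$ after multiplication by $2^nm$.

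\emph{Step 1: auxiliary primes.} As $p$ is odd and unramified in $F$, the extension $F(\mu_{p^k})/F$ is totally ramified at $p$ with group $(\Z/p^k\Z)^\times$. By Kummer theory, the field $F_k=F(\mu_{p^k},U_p^{1/p^k})$ has Galois group $\Hom(U_p,\mu_{p^k})\simeq(\Z/p^k\Z)^n$ over $F(\mu_{p^k})$, and its maximal subfield abelian over $F$ is $F(\mu_{p^k})$. Since $K_\ff$ is unramified at $p$, it follows that $F_k\cap K_\ff=F$.

Choose distinct primes $\fq_1,\dots,\fq_n$ whose Frobenius elements in $F_k$ form a basis of $\Hom(U_p,\mu_{p^k})$, and whose Frobenius element in $K_\ff$ is the complex conjugation at the first real place. We take them above rational primes $q$ that are prime to $pc$, $\ff$ and $\fd$, and for which $\Delta$ preserves $\cO_F\otimes\Z_q$. Put $Q=\prod\fq_i$.

By the first condition, $U_p\to(\cO_F/Q)^\times$ is an isomorphism modulo $p^k$th powers. So there is a homomorphism
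\[
\xi\colon(\cO_F/Q)^\times\to\cO_p/p^k\quad\text{with}\quad\xi(\varepsilon)=\log_p\varepsilon\ \text{ for }\varepsilon\in U_p.
\]
By the second condition, $\fq_i=(\alpha_i)$ with $\alpha_i\equiv1$ modulo $\ff$ and $\mathrm N\alpha_i<0$. Let $\varphi_Q$ be the restriction of $\varphi$ to the elements prime to $Q$. Then $\varphi_Q=\prod_i(1-[\alpha_i])\varphi$, where $[\alpha]$ denotes the action of $\alpha$ on functions. Using \eqref{eq:sign} and the Euler factors at the $\fq_i$, we find
\begin{equation}\label{eq:2n}
\cJ(\varphi_Q)=2^n\cJ(\varphi),\qquad \log_p(\sigma u_{H,\ff Q})=2^n\log_pu(\varphi).
\end{equation}

\emph{Step 2: reduction to a period.} Let $M$ be the least common multiple of the rational primes below $Q$, and let $T$ be the finite $\Delta$-set $(\cO_F/M)/p^\Z$. For $t\in T$, let $\varphi_t\in\cT^0$ be the restriction of $\varphi$ to the elements with image $t$. The classes $\mu_{\varphi_t}$ are the components, under Shapiro's lemma, of a class in $H^{n-1}(\Delta,\D(\X,\Z_p)^T)$. By Lemma \ref{lem:mass}, this class lifts to $H^{n-1}(\Delta,\D_0(\X,\Z_p)^T)$ without denominators.

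Let $1_Q$ be the characteristic function of the elements of $T$ prime to $Q$. Its stabilizer in $\Delta$ contains $U'$, so $m\cJ(\varphi_Q)$ is obtained by integrating $1_Q(t)\log_py$ against this lift and pairing with $[U']$. Subtracting a function of $t$ does not change the integral. Modulo $p^k$, we may therefore integrate $1_Q(t)(\log_py-\xi(t))$ instead. This function is locally constant and $U$-invariant, so its integral no longer depends on the lift. We obtain
\begin{equation}\label{eq:cong}
m\cJ(\varphi_Q)\equiv mZ\bigl(1_{\cO_p^\times}\varphi_Q\cdot(\log_p-\xi)\bigr)\pmod{p^k}.
\end{equation}

\emph{Step 3: reciprocity.} Let $H'=K_{\ff Qp^k}$. Every element of $\Gal(H'/H)$ is the Artin symbol of a principal ideal $(y)$ with $y$ totally positive. The rule $\Xi(\sigma_{(y)})=\log_py-\xi(y)$ defines a homomorphism $\Gal(H'/H)\to\cO_p/p^k$. The product formula for the reciprocity map, together with $\xi(p)=0$, gives $\Xi\circ\rec_p=-\log_p$ on $F_p^\times$.

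Decompose the function in \eqref{eq:cong} into $U$-orbits of residue classes modulo $\ff Qp^k\fd$. On the orbit of a totally positive $y$, its value is $\Xi(\sigma_c\sigma_{y\fd^{-1}}\tilde\sigma^{-1})$ plus a constant independent of $y$. The constant contributes nothing, by Lemma \ref{lem:mass}. Proposition \ref{prop:zeta} and Theorem \ref{thm:DK} then give
\[
m\cJ(\varphi_Q)\equiv m\sum_{g|_H=\sigma}\zeta^{H'}_{\ff Qp}(g)\,\Xi(g\tilde\sigma^{-1})\equiv m\log_p(\sigma u_{H,\ff Q})\pmod{p^k}.
\]
By \eqref{eq:2n}, this is the required congruence.
\end{proof}

\subsection{Values of arbitrary rigid meromorphic classes}
For $J\in H^{n-1}(\Gamma,\cA^\times)$ and $U'=U\cap\Gamma$, put
\[
J\{\tau\}=\langle J(\tau),[U']\rangle^{1/[U:U']}\in\C_p^\times\otimes\Q .
\]
This is a nonzero rational power of $J[\tau]$, and it does not change when the level is raised.

\begin{theorem}\label{thm:value}
Suppose that $\per(J)=E(\varphi)$, where $\varphi\in\cT^0$ is fixed by $\Gamma$. Write the average of $\varphi$ over $U$ as $\sum a_i\varphi_i$, with $a_i\in\Q$ and $\varphi_i$ standard. Then
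\[
J\{\tau\}=\prod_iu(\varphi_i)^{a_i}\quad\text{in }\C_p^\times\otimes\Q .
\]
\end{theorem}
\begin{proof}
It suffices to compare logarithms and valuations.

\emph{Logarithms.} Let $\mu\in H^{n-1}(\Gamma,\D(\X,\Z_p))$ be the class of Proposition \ref{prop:solenoid}. Its pushforward to $\PP$ and the class $r(J)$ have the same image under $\per$. By Proposition \ref{prop:per}, they differ by a torsion element of $H^{n-1}(\Gamma,\D(\PP,\Z_p))$. After replacing $J$ by a power and $\varphi$ by the corresponding multiple, they are equal. The exact sequence
\[
0\to\D_0(\X,\Z_p)\to\D(\X,\Z_p)\oplus\D_0(\PP,\Z_p)\to\D(\PP,\Z_p)\to0
\]
then provides a class $\mu_0\in H^{n-1}(\Gamma,\D_0(\X,\Z_p))$ lifting both $\mu$ and $r(J)$.

By Theorem \ref{thm:junger}, the classes $\log_pJ$ and $\int_\X\log_p(z^tx)\,d\mu_0$, valued in functions on $\sX_p$, agree modulo constant functions. Their difference thus comes from $H^{n-1}(\Gamma,\C_p)$. Such a class restricts to zero on $U'$, by Proposition \ref{prop:franke}(1) and Lemma \ref{lem:flat}. Using \eqref{eq:sign} and Proposition \ref{prop:log}, we get
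\[
\log_pJ\{\tau\}=\cJ(\varphi)=\sum a_i\log_pu(\varphi_i).
\]

\emph{Valuations.} For a lattice $\Lambda\subset V$, let $o_\Lambda(x)$ be the largest $k$ with $x\in p^k\Lambda$. Consider the points of $\sX_p$ having a representative $z$ with $\ord_p(z^tx)=o_\Lambda(x)$ for all $x\ne0$. For $\Lambda=\cO_p$, the point $\tau$ is one of them. By Theorem \ref{thm:junger}, the valuation of $f\in\cA^\times$ takes a constant value $o_\Lambda(f)$ on these points, and
\[
o_\Lambda(f)-o_{\Lambda'}(f)=\int_\PP(o_\Lambda-o_{\Lambda'})\,dr(f).
\]
Since $o_\Lambda(x)-o_{\Lambda'}(x)=\sum_k(1_\Lambda-1_{\Lambda'})(p^kx)$, it follows that
\[
o_\Lambda(J)-o_{\Lambda'}(J)=\Eis(1_\Lambda\varphi)-\Eis(1_{\Lambda'}\varphi)\quad\text{in }\cH^{n-1}.
\]
The class $o_\Lambda(J)-\Eis(1_\Lambda\varphi)$ is therefore independent of $\Lambda$. It is then fixed by $\Gamma$, and hence by $G$. As before, it vanishes on $U'$. Taking $\Lambda=\cO_p$ and using \eqref{eq:ord}, we obtain
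\[
\ord_pJ\{\tau\}=Z(1_{\cO_p}\varphi)=\sum a_i\ord_pu(\varphi_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:A}, the class $J$ is analytic, and after replacing it by a power we have $\per(J)=E(\varphi)$ for some $\varphi\in\cT_N$. Choose $\alpha\in F^\times$ prime to $c$ and of negative norm. It fixes $\tau$ and commutes with $U$, so the conjugate class ${}^\alpha J$ satisfies $({}^\alpha J)\{\tau\}=J\{\tau\}$. By \eqref{eq:equiv}, $\per({}^\alpha J)=-E(\alpha\varphi)$.

At a suitable level prime to $pc$, the class $J'=J\cdot{}^\alpha J$ thus satisfies $\per(J')=E(\varphi-\alpha\varphi)$, and $\varphi-\alpha\varphi\in\cT^0$. By Theorem \ref{thm:value}, $J\{\tau\}^2=J'\{\tau\}$ is a product of rational powers of elements $u(\varphi_i)$. A power of each of these lies in $\cO_H[1/p]_-^\times$ for a CM abelian extension $H/F$ in which $p\cO_F$ splits completely. The kernel of $\C_p^\times\to\C_p^\times\otimes\Q$ consists of the roots of unity, and the theorem follows.
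\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
One inclusion is Theorem \ref{thm:B}. The extension in question is the compositum of the fields cut out by the totally odd characters $\chi$ that are unramified at $p$ and satisfy $\chi(p\cO_F)=1$. Given such a $\chi$, let $\ff$ be its conductor. If the conductor is trivial, let $\ff$ be a prime with $\chi(\ff)\ne1$ instead. In both cases $L_\ff(\chi,0)\ne0$.

Choose $c$ prime to $\ff$ and a standard function $\varphi$ of modulus $\ff$. Acting by a positive rational scalar moves $\varphi$ into some $\cT_N$ without changing $E(\varphi)$. By Proposition \ref{prop:lift} and Theorem \ref{thm:value}, there is a class $J$ for which $J\{\tau\}$ is a nonzero power of $u(\varphi)$. The divisor of $u(\varphi)$ has nonzero $\chi$-component. So an automorphism of $\bar\Q/F$ that fixes a power of $J[\tau]$ lies in $\ker\chi$.
\end{proof}

\begin{remark}
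For $n\ge3$, the computation also gives \cite[Conjecture 1.6]{RX}. Suppose that the coordinates of $\tau$ are an oriented basis of $\mathfrak a^{-1}$, and let $\varphi$ be the characteristic function of $\Z[1/p]^n$. The value $J_{E,\mathcal L}[\tau]$ of \cite{RX} is then $\cJ(\varphi)$. Choose a prime $\fq=(\alpha)$ not dividing $pc\mathfrak a$, with $\alpha$ negative at exactly one real place. The function $\varphi-\alpha\varphi$ is the sum of the standard functions of modulus $\fq$ with $\fd=\mathfrak a^{-1}$. The product of the corresponding units is $(\sigma_{\mathfrak a}u)^2$, where $u$ is the Gross--Stark unit of the narrow Hilbert class field. By \eqref{eq:sign} and Proposition \ref{prop:log}, $\cJ(\varphi)=\log_p(\sigma_{\mathfrak a}u)$. Both sides depend on $c$ only through the factor $1-c^n$ (see \cite[\S5.2]{RX}), so our choice of $c$ is no restriction.
\end{remark}

\end{document}
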